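\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ml}{\mathrm{ml}}

\begin{document}

\title[Strongly verbally prime $T$-ideals]{Strongly verbally prime $T$-ideals: the nonaffine case and arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group and let $F$ be any field of characteristic zero. We classify the strongly verbally prime $G$-graded $T$-ideals whose support is a group, a condition which is automatic for torsion groups. We assume neither a Capelli identity nor any other ungraded identity. The nonzero ideals with support $G$ correspond bijectively to triples consisting of a normal subgroup $H$ of $\Z_2\times G$, a $G$-invariant prime ideal in the group algebra of the Schur multiplier of $H$, and a multiplicity function of one of two explicit kinds. Equivalently, they are the ideals of identities of Grassmann envelopes of supermatrix algebras over graded division algebras. For $G$ finite and $F$ algebraically closed this settles the nonaffine case, which was left open by Aljadeff and Karasik.
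\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero and let $E=E_0\oplus E_1$ be the infinite dimensional unital Grassmann algebra over $F$. A $T$-ideal is \textit{verbally prime} if it contains a product of two $T$-ideals only when it contains one of them. By a theorem of Kemer \cite{Kemer}, the nonzero proper verbally prime $T$-ideals are the ideals of identities of the algebras $M_r(F)$, $M_r(E)$ and $M_{p,q}(E)$. Verbal primeness can also be tested on products of polynomials in disjoint variables. Aljadeff and Karasik \cite{AK} discovered that in the presence of a grading by a group $G$ this test defines a smaller class of ideals, which is closely tied to graded division algebras.

\begin{defn}
A proper $G$-graded $T$-ideal $\Gamma$ of the free $G$-graded algebra $F\langle X_G\rangle$ is \textit{strongly verbally prime} if $ff'\notin\Gamma$ whenever $f,f'\notin\Gamma$ are $G$-homogeneous and have no variable in common.
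\end{defn}

The \textit{support} of $\Gamma$ is the set of $g\in G$ such that the variables of degree $g$ are not in $\Gamma$. For a strongly verbally prime ideal it is closed under products, so it is a subgroup if $G$ is a torsion group. Whenever it is a subgroup, we may discard the other variables and assume that it equals $G$.

Over an algebraically closed field, a finite dimensional $G$-simple algebra has the form $F^cH\otimes M_k(F)$, where $H\le G$, $c$ is a $2$-cocycle, and $\deg(u_h\otimes e_{ij})=g_i^{-1}hg_j$ for a tuple $(g_1,\dots,g_k)$ in $G$ (see \cite{BSZ}). The known classification reads as follows.

\begin{thm}[{\cite[Theorem 1.8]{AK}}]\label{AKthm}
Let $G$ be finite and $F$ algebraically closed. Let $\Gamma$ be a $G$-graded $T$-ideal with support $G$ which contains a Capelli polynomial. Then $\Gamma$ is strongly verbally prime if and only if $\Gamma=\Id_G(F^cH\otimes M_k(F))$, where $H$ is normal in $G$, all cosets of $H$ occur equally often in the tuple, and $[c]\in H^2(H,F^*)$ is $G$-invariant.
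\end{thm}

The Capelli hypothesis says that $\Gamma$ comes from an affine PI algebra. The nonaffine case is left open in \cite{AK}. It is again recorded as unknown in \cite{AKgeneric}, where the affine theory is refined by working over minimal fields of definition. Related primeness questions for regular gradings are studied in \cite{CFKP}.

In this paper we solve the nonaffine case. At the same time we drop the assumptions that $G$ is finite, that $F$ is algebraically closed, and that $\Gamma$ contains an ungraded identity.

We need some notation. Put $G_2=\Z_2\times G$ and $\omega=(1,e)$, and identify $G$ with $\{0\}\times G$. The Grassmann envelope of a $G_2$-graded algebra $A$ is the $G$-graded algebra $E(A)$ with components
\[
E(A)_g=(E_0\otimes A_g)\oplus(E_1\otimes A_{\omega g}).
\]
Let $H\le G_2$, let $K$ be a field extension of $F$ and let $c\in Z^2(H,K^*)$. The class of $c$ gives a homomorphism from the Schur multiplier $M(H)=H_2(H,\Z)$ to $K^*$, and hence a prime ideal
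\[
\pp=\ker\bigl(F[M(H)]\to K\bigr).
\]
Every prime ideal of $F[M(H)]$ arises from some $K$ and $c$, by the Universal Coefficient Theorem. Next, let $m:G_2\to\Z_{\ge0}$ be a nonzero function which is constant on each coset $Hs$. Choose a family $(g_i)_{i\in\Omega}$ in $G_2$ in which $Hs$ is represented exactly $m(s)$ times, and set
\begin{equation}\label{eq:A}
A=K^cH\otimes_F M_\Omega(F),\qquad \deg(u_h\otimes e_{ij})=g_i^{-1}hg_j .
\end{equation}
Here $M_\Omega(F)$ is the algebra of $\Omega\times\Omega$ matrices with finitely many nonzero entries. We say that $A$ has \textit{type} $(H,\pp,m)$. Our first main result is the following.

\begin{thm}\label{main1}
Let $F$ be a field of characteristic zero, $G$ a group, and $\Gamma$ a nonzero $G$-graded $T$-ideal with support $G$. Then $\Gamma$ is strongly verbally prime if and only if $\Gamma=\Id_G(E(A))$ for an algebra $A$ whose type $(H,\pp,m)$ satisfies the following conditions.
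\begin{enumerate}
\item $H$ is a normal subgroup of $G_2$.
\item One of the following holds:
\begin{enumerate}
\item $m$ is constant;
\item there are a homomorphism $\chi:G\to\Z_2$ and integers $p>q\ge0$ such that $H$ lies in $G_\chi=\{(\chi(g),g):g\in G\}$, and $m$ equals $p$ on $G_\chi$ and $q$ on $\omega G_\chi$.
\end{enumerate}
\item $\pp$ is invariant under the action of $G$ on $F[M(H)]$ induced by conjugation.
\end{enumerate}
Moreover, $(H,\pp,m)\mapsto\Id_G(E(A))$ is a well defined bijection from the set of these triples onto the set of nonzero strongly verbally prime $G$-graded $T$-ideals with support $G$.
\end{thm}

We call these triples \textit{admissible}. An admissible triple is \textit{even} if it satisfies (2b) with $\chi=0$ and $q=0$. The zero ideal, which the theorem omits, is of course strongly verbally prime.

If $G$ is finite and $F$ is algebraically closed, the primes of $F[M(H)]$ correspond to the elements of $\Hom(M(H),F^*)=H^2(H,F^*)$, and we may take $K=F$. This gives the answer to the problem of \cite{AK}, with Theorem \ref{AKthm} as the even case.

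\begin{cor}\label{finite}
Let $G$ be finite and $F$ algebraically closed. The nonzero strongly verbally prime $G$-graded $T$-ideals with support $G$ are the ideals $\Id_G(E(A))$, where $A=F^cH\otimes M_k(F)$ is $G_2$-simple, $H$ is normal in $G_2$, $[c]$ is $G$-invariant, and the multiplicities of the cosets satisfy (2a) or (2b). Each of these ideals contains a nonzero ungraded identity. It contains a Capelli polynomial if and only if its triple is even.
\end{cor}

For trivial $G$ we recover Kemer's list. For $G=\Z_2$ there are ten families. Six satisfy (2a): there are five subgroups $H$, and $H=G_2$ carries two primes. Four satisfy (2b): there are two choices of $\chi$, and $H$ is trivial or equal to $G_\chi$.

For infinite groups, prime ideals are needed even when $F$ is algebraically closed. Take $G=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ and $H=\langle a,b^2\rangle\cong\Z^2$. Then $F[M(H)]=F[\mu,\mu^{-1}]$ and $b$ inverts $\mu$. The prime $\pp=0$ is invariant, although no cohomology class which gives rise to it is invariant.

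\begin{rem}
For infinite groups some hypothesis on the support is needed. Take any nontrivial variety of Lie algebras, and grade the enveloping algebra of its free algebra of countable rank by $\Z$, with the generators in degree $1$. This is a domain, so its ideal of graded identities is strongly verbally prime, with support $\Z_{\ge0}$. The Lie polynomials in variables of degree $1$ which lie in this ideal are exactly the identities of the variety. Allowing semigroups as supports would therefore bring in all varieties of Lie algebras.
\end{rem}

We turn to graded division algebras, that is, unital graded algebras in which all nonzero homogeneous elements are invertible. The ideals in Theorem \ref{AKthm} are the ideals of identities of finite dimensional $G$-graded division algebras over extensions of $F$ \cite[Theorems 1.12 and 1.14]{AK}. Our second main result is the corresponding description in general. Let $M_{k|l}$ denote $M_{k+l}(F)$ with the $G_2$-grading in which the two diagonal blocks, of sizes $k$ and $l$, have degree $e$ and the other two blocks have degree $\omega$.

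\begin{thm}\label{main2}
Let $F$, $G$ and $\Gamma$ be as in Theorem \ref{main1}. Then $\Gamma$ is strongly verbally prime if and only if
\[
\Gamma=\Id_G\bigl(E(M_{k|l}\otimes\Delta)\bigr)
\]
for some $G_2$-graded division algebra $\Delta$ and some integers $k>l\ge0$. One can take $(k,l)=(1,0)$ in case (2a), and $(k,l)=(p/r,q/r)$ with $r=\gcd(p,q)$ in case (2b). If $G$ is finite, one can take $\Delta$ finite dimensional over the field $Z(\Delta)\cap\Delta_e$.
\end{thm}

We also determine when the disjointness of the variables is superfluous.

\begin{thm}\label{main3}
Let $F$, $G$ and $\Gamma$ be as in Theorem \ref{main1}. The following are equivalent.
\begin{enumerate}
\item $ff'\notin\Gamma$ for all $G$-homogeneous $f,f'\notin\Gamma$.
\item $\Gamma$ is strongly verbally prime and its triple is even.
\item $\Gamma=\Id_G(\Delta)$ for a $G$-graded division algebra $\Delta$.
\end{enumerate}
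\end{thm}

Let us comment on the proofs. The argument of \cite{AK} starts from the representability theorem of \cite{AB}, which concerns PI algebras graded by finite groups. We do not use representability. Instead we construct a graded module from $\Gamma$, and study the polynomials which annihilate one homogeneous component of that module. This point of view develops the \textit{path property} of \cite{AK}.

The uniqueness part has several predecessors. Finite dimensional graded simple algebras over an algebraically closed field are determined by their graded identities \cite{AH}. For finite $G$, such $G_2$-simple algebras are determined by the $G$-graded identities of their Grassmann envelopes \cite[Theorem 5.2]{AKsemisimple}. Inclusions between ungraded verbally prime ideals are determined in \cite{ZZ}. We need a uniqueness statement for a single component of a possibly infinite dimensional module, and we prove it directly.

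The paper is organized as follows. Section \ref{sec:prelim} fixes notation and lists the results we quote. In Section \ref{sec:models} we show that the identities at one component determine the type. Section \ref{sec:svp} contains the proofs of Theorem \ref{main1} and Corollary \ref{finite}. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{sec:division}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$G$-graded PI}

Algebras are associative $F$-algebras, not necessarily unital. The algebra $F\langle X_G\rangle$ is free, without unit, on countably many variables of each degree $g\in G$. A $G$-graded $T$-ideal is a graded ideal which is stable under graded endomorphisms. \textit{All polynomials have coefficients in $F$}, also when they are evaluated in an algebra over a larger field. The symbol $z_g$ denotes a new variable of degree $g$.

\textit{Multilinear graded polynomials are always assumed to be homogeneous for the group grading.} We write $\Gamma^{\ml}$ for the set of multilinear polynomials in $\Gamma$. Since the characteristic is zero, a homogeneous polynomial lies in $\Gamma$ if and only if the full linearizations of its multihomogeneous components do. Thus $\Gamma^{\ml}$ determines $\Gamma$.

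\begin{lem}\label{bridge}
Let $\Gamma$ be a proper $G$-graded $T$-ideal. Suppose that $fz_ef'\notin\Gamma$ for all multilinear $f,f'\notin\Gamma$ in disjoint variables. Then $\Gamma$ is strongly verbally prime.
\end{lem}

\begin{proof}
Suppose $ff'\in\Gamma$, where $f,f'\notin\Gamma$ are homogeneous in disjoint variables. Passing to multihomogeneous components and linearizing, we may assume that both are multilinear. Then
\[
fz_ef'=z_eff'+\sum_i f(x_1,\dots,[x_i,z_e],\dots,x_n)f'\in\Gamma,
\]
because $[x_i,z_e]$ has the same degree as $x_i$. This is a contradiction.
\end{proof}

\subsection{Grassmann envelope}

The \textit{parity} of a $G_2$-homogeneous element is the $\Z_2$-coordinate of its degree. Let $f(x_1,\dots,x_n)\in F\langle X_G\rangle$ be multilinear and let $\epsilon\in\Z_2^n$. We define $f^\epsilon\in F\langle X_{G_2}\rangle$ by giving $x_i$ the parity $\epsilon_i$ and multiplying each monomial by the sign of the permutation in which its odd variables appear. Up to the names of the variables, every multilinear $G_2$-graded polynomial has this form.

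If $a_i$ has degree $(\epsilon_i,\deg x_i)$, we write $f^*(a_1,\dots,a_n)$ for $f^\epsilon(a_1,\dots,a_n)$. For $\xi_i\in E_{\epsilon_i}$ we have
\begin{equation}\label{eq:sign1}
f(\xi_1\otimes a_1,\dots,\xi_n\otimes a_n)=\xi_1\cdots\xi_n\otimes f^*(a_1,\dots,a_n).
\end{equation}
So $f\in\Id_G(E(A))$ if and only if $f^\epsilon\in\Id_{G_2}(A)$ for all $\epsilon$.

In the other direction, if $U$ is $G$-graded then $E\otimes U$ is $G_2$-graded, with components $E_i\otimes U_g$. For $\xi_i\in E_{\epsilon_i}$ and $b_i\in U_{\deg x_i}$ we have
\begin{equation}\label{eq:sign2}
f^*(\xi_1\otimes b_1,\dots,\xi_n\otimes b_n)=\xi_1\cdots\xi_n\otimes f(b_1,\dots,b_n).
\end{equation}

\subsection{Twisted group algebras}

The next lemma is a version, for arbitrary $H$ and $K$, of the link between graded identities and the Schur multiplier found in \cite{AHN}.

\begin{lem}\label{twisted}
Two twisted group algebras of $H$, over extensions of $F$, have the same multilinear $H$-graded identities if and only if they define the same prime $\pp\subset F[M(H)]$.
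\end{lem}

\begin{proof}
Let $\mathcal F$ be the free group on the $H$-graded variables and let $\mathcal R$ be the kernel of the degree map $\mathcal F\to H$. By Hopf's formula, $M(H)=(\mathcal R\cap[\mathcal F,\mathcal F])/[\mathcal F,\mathcal R]$. The map $M(H)\to K^*$ attached to $K^cH$ is obtained by substituting $u_h$ for each variable of degree $h$.

Let $Z,Z_1,\dots,Z_k$ be multilinear monomials in the same variables and of the same degree. Then $\sum\alpha_iZ_i$ is an identity of $K^cH$ if and only if $\sum\alpha_i[Z_iZ^{-1}]\in\pp$. It remains to show that every finite family $\mu_1,\dots,\mu_k\in M(H)$ has the form $\mu_i=[Z_iZ^{-1}]$.

Represent $\mu\in M(H)$ by a product of group commutators. Since $\mathcal R$ is central modulo $[\mathcal F,\mathcal R]$, we may replace the entries of the commutators by distinct variables $x_j,y_j$ of the same degrees. Let $x_j',y_j'$ be new variables of the inverse degrees. As $x_jx_j',\,y_jy_j'\in\mathcal R$, we get $\mu=[Y'Y^{-1}]$, where
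\[
Y'=\prod_jx_jy_jx_j'y_j',\qquad Y=\prod_jx_jx_j'y_jy_j'.
\]
Both monomials have degree $e$. Choose such pairs $Y_i,Y_i'$ for the $\mu_i$ in disjoint variables, and take $Z=Y_1\cdots Y_k$ and $Z_i=Y_1\cdots Y_i'\cdots Y_k$.
\end{proof}

\subsection{Results from the literature}

Items without a specific reference are classical and can be found in \cite{GZ} or \cite{Rowen}.

\begin{thmA}
The following hold over fields of characteristic zero.
\begin{enumerate}
\item (Bergen--Cohen \cite{BC}) An algebra graded by a finite group is PI if its identity component is PI.
\item (Regev) The tensor product of two PI algebras is PI.
\item (Amitsur--Regev \cite{AR}) For every PI algebra $R$ there is $d$ such that all partitions $\lambda$ in the cocharacters of $R$ satisfy $\lambda_{d+1}\le d$.
\item (Shirshov) A PI algebra generated by a finite set is nilpotent if every word in that set is nilpotent.
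\item (Graded Schur lemma and density, \cite[Section 2.1]{EK}) The graded endomorphism algebra $D$ of a graded simple right $B$-module $V$ is a graded division algebra. If $v_1,\dots,v_k\in V$ are homogeneous and $D$-independent, and $w_1,\dots,w_k\in V$, then some $b\in B$ satisfies $v_ib=w_i$ for all $i$.
\item (Amitsur--Levitzki; Formanek, Razmyslov) The standard polynomial of degree $2k$ vanishes on $M_r(K)$ if and only if $k\ge r$. There is a multilinear polynomial over $\mathbb Q$ whose values on $M_r(K)$ are exactly the scalar matrices.
\item (Amitsur) Every nonzero element of the $K$-algebra generated by generic $r\times r$ matrices is invertible as a matrix over the field of rational functions in their entries. Every PI domain satisfies the Ore condition.
\end{enumerate}
\end{thmA}

\section{Identities at a homogeneous component}\label{sec:models}

\begin{defn}
A \textit{model} over an extension $K$ of $F$ is a nonzero $G_2$-graded left module $V$ over a twisted group algebra $D=K^cH$, where $H\le G_2$, such that $m(s)=\dim_KV_s$ is finite for all $s\in G_2$. Its \textit{type} is $(H,\pp,m)$, where $\pp$ is the prime defined by $c$.
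\end{defn}

For $g\in G$ put $V_{[g]}=V_g\oplus V_{\omega g}$. Let $\End(V)=\bigoplus_{t\in G_2}\End(V)_t$, where $\End(V)_t$ consists of the $D$-linear maps, written on the right, which send each $V_s$ into $V_{st}$.

Suppose a $G_2$-graded algebra $B$ acts on $V$ through a graded homomorphism $B\to\End(V)$. The action is \textit{dense} if, for all $t$, each element of $\End(V)_t$ agrees on any given finite subset of $V$ with an element of $B_t$. For example, $V$ has a homogeneous $D$-basis $(v_i)_{i\in\Omega}$. If $g_i=\deg v_i$, the algebra \eqref{eq:A} acts faithfully and densely by $v_k(d\otimes e_{ij})=\delta_{ki}\,dv_j$. Every algebra \eqref{eq:A} arises in this way from a model of the same type.

Given a dense action of $B$, for $s\in G_2$ and $g\in G$ we define
\begin{align*}
J_s(V)&=\{\phi\in F\langle X_{G_2}\rangle\text{ homogeneous}:\text{all values of $\phi$ on $B$ annihilate }V_s\},\\
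I_g(V)&=\{f\in F\langle X_G\rangle\text{ multilinear}:f^\epsilon\in J_g(V)\cap J_{\omega g}(V)\text{ for all }\epsilon\}.
\end{align*}
Computing $v\phi(a_1,\dots,a_n)$ involves only finitely many vectors. Hence $B$ and $\End(V)$ give the same sets, and these \textit{do not depend on $B$}. By linearization, $J_s(V)$ is determined by its multilinear elements. For the algebra \eqref{eq:A} we have
\begin{equation}\label{eq:intersection}
\Id_G(E(A))^{\ml}=\bigcap_{g\in G}I_g(V).
\end{equation}

If $0\ne v\in V_s$, then $v\End(V)_t=V_{st}$. Consequently,
\begin{equation}\label{eq:shift}
\begin{aligned}
\phi\in J_{st}(V)&\iff z_t\phi\in J_s(V)&&\text{if }V_s\ne0,\\
f\in I_g(V)&\iff z_gf\in I_e(V)&&\text{if }V_{[e]}\ne0.
\end{aligned}
\end{equation}
Note also that $V_s=0$ if and only if $z_e\in J_s(V)$.

For $t\in G_2$ we obtain a model $V^t$ by regrading: $(V^t)_s=V_{ts}$ and $(D^t)_h=D_{tht^{-1}}$. Its type is $(t^{-1}Ht,\pp^t,m^t)$, where $\pp^t$ is the transport of $\pp$ by conjugation and $m^t(s)=m(ts)$. The graded algebra $\End(V)$ is unchanged, so
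\[
J_s(V^t)=J_{ts}(V),\qquad I_e(V^g)=I_g(V),\qquad I_e(V^\omega)=I_e(V).
\]
Since $\omega$ is central, $V^\omega$ has type $(H,\pp,m^\omega)$.

We start with the $G_2$-graded identities. The use of central polynomials to reach the cocycle follows \cite{AH} and \cite{AK}.

\begin{prop}\label{Jtype}
Let $V,V'$ be models, possibly over different fields. If they have the same type, then $J_s(V)=J_s(V')$ for all $s$. Conversely, if $V_e\ne0$ and $J_e(V)=J_e(V')$, then they have the same type.
\end{prop}

\begin{proof}
For models of the same type we may use the same family $(g_i)$ in \eqref{eq:A}. A multilinear $\phi$ lies in $J_s(V)$ if and only if, in every value
\[
\phi(u_{h_1}\otimes e_{i_1j_1},\dots,u_{h_n}\otimes e_{i_nj_n}),
\]
the rows $i$ with $g_i\in Hs$ vanish. Each entry of this matrix is $\psi(u_{h_1},\dots,u_{h_n})$ for a multilinear $H$-graded polynomial $\psi$ which depends only on $\phi$, the $h$'s and the indices. By Lemma \ref{twisted}, its vanishing depends only on $\pp$. This proves the first assertion.

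For the converse, note that $V'_e\ne0$ as well. We show how to read the type from $J_e(V)$. By \eqref{eq:shift}, this set determines every $J_s(V)$. The algebra $\End(V)_e$ induces all $K$-linear maps on $V_s$, so $J_s(V)$ determines $m(s)$ by Theorem A(6).

Let $r=m(e)$, and let $\rho$ be the central polynomial for $r\times r$ matrices from Theorem A(6), in variables of degree $e$. We claim that
\[
t\in H\iff m(t)\ne0\ \text{ and }\ \rho z_t-z_t\rho\in J_e(V).
\]
If $t\in H$, then $V_t=u_tV_e$, so a value of $\rho$ acts by the same scalar on $V_e$ and on $V_t$. Suppose $t\notin H$ and $V_t\ne0$. Then $DV_e$ and $DV_t$ are the summands of $V$ belonging to two different cosets. We can therefore make $\rho$ act as $1$ on $V_e$ and as $0$ on $V_t$, and give $z_t$ a value which is nonzero on $V_e$. The claim follows, and $H$ is determined.

Finally, for $h\in H$ let $\rho_h$ be $\rho$ with its first variable given degree $h$. A $K$-basis of $V_e$ is a $D$-basis of $DV_e$, and in this basis $\End(V)_h$ acts on $DV_e$ as $u_hM_r(K)$. So the values of $\rho_h$ act there exactly as the elements of $Ku_h$ times the identity matrix. Thus a multilinear $H$-graded polynomial $\psi$, in variables of degrees $h_1,\dots,h_n$, is an identity of $D$ if and only if $\psi(\rho_{h_1},\dots,\rho_{h_n})\in J_e(V)$, where the $\rho_{h_i}$ are taken in disjoint variables. By Lemma \ref{twisted}, $\pp$ is determined.
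\end{proof}

A $G$-graded variable of the Grassmann envelope may take values of either parity. The next lemma allows us to prescribe parities, at the cost of passing to a power. Let $f(x_1,\dots,x_n)$ be multilinear and let $\epsilon\in\Z_2^n$. Take $N$ copies $x_i^{(1)},\dots,x_i^{(N)}$ of each $G$-graded variable $x_i$, and put
\[
\Phi_N=\sum_{\sigma_1,\dots,\sigma_n\in S_N}\Bigl(\prod_{i=1}^n\sgn(\sigma_i)^{\epsilon_i}\Bigr)\prod_{j=1}^Nf\bigl(x_1^{(\sigma_1(j))},\dots,x_n^{(\sigma_n(j))}\bigr).
\]

\begin{lem}\label{power}
Suppose that $f^\epsilon$ has degree $e$, and let $V$ be a model.
\begin{enumerate}
\item If $f^\epsilon\in J_e(V)\cap J_\omega(V)$, then $\Phi_N\in I_e(V)$ for all large $N$.
\item If $\Phi_N\in I_e(V)$, then $(f^\epsilon)^N\in J_e(V)\cap J_\omega(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Substitute $x_i^{(j)}\mapsto\xi_{ij}\otimes a_{ij}$, where $a_{ij}\in\End(V)$ is homogeneous with $G$-degree $\deg x_i$, and the $\xi_{ij}$ are Grassmann monomials of the matching parities in disjoint generators. By \eqref{eq:sign1}, $\Phi_N\in I_e(V)$ means that all resulting values of $\Phi_N$ annihilate $E\otimes V_{[e]}$.

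(1) Let $S\subseteq G$ be the finite set consisting of $e$ and the degrees of the initial segments of the monomials of $f$. Put $V_S=\bigoplus_{g\in S}V_{[g]}$ and $\ell=(\dim_KV_S)^2$, and let $N>n\ell$. Since $f$ has degree $e$, all initial segments of monomials of $\Phi_N$ have degrees in $S$. So the action of the value on $E\otimes V_{[e]}$ depends only on the maps $\bar a_{ij}\in\End_K(V_S)$ obtained by restricting $a_{ij}$ to $V_S$ and projecting to $V_S$. The dependence is $K$-multilinear.

Call the pair $(i,j)$ \textit{wrong} if the parity of $a_{ij}$ is not $\epsilon_i$. Let $(i,j)$ and $(i,k)$ be two wrong pairs. Exchanging the two variables multiplies the value by $(-1)^{\epsilon_i}$, and exchanging only $\xi_{ij}$ and $\xi_{ik}$ multiplies it by $(-1)^{1+\epsilon_i}$. Hence, for fixed $i$, the action is alternating in the wrong $\bar a_{ij}$. It vanishes if there are more than $\ell$ of them.

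Otherwise there are at most $n\ell<N$ wrong pairs in all. Each summand of $\Phi_N$ then has a factor $f$ with no wrong argument. This factor annihilates $E\otimes V_{[e]}$, by \eqref{eq:sign1} and the hypothesis. The factors before it preserve $E\otimes V_{[e]}$, so the summand annihilates that space.

(2) Take $a_{ij}=a_i$ of parity $\epsilon_i$ for all $j$. The value of $\Phi_N$ is then
\[
(N!)^n\Bigl(\prod_{j}\prod_i\xi_{ij}\Bigr)\otimes f^\epsilon(a_1,\dots,a_n)^N .\qedhere
\]
\end{proof}

\begin{prop}\label{Itype}
Let $V,V'$ be models with $V_{[e]}\ne0$. Then $I_e(V)=I_e(V')$ if and only if $V'$ has the type of $V$ or the type of $V^\omega$.
\end{prop}

\begin{proof}
The condition is sufficient by Proposition \ref{Jtype}. Suppose $I_e(V)=I_e(V')$, and write $J_s=J_s(V)$ and $J'_s=J_s(V')$. We first show that
\begin{equation}\label{eq:JJ}
J_e\cap J_\omega=J'_e\cap J'_\omega .
\end{equation}
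Let $\phi\in J_e\cap J_\omega$ be multilinear of degree $t$. Applying Lemma \ref{power} to $\phi z_{t^{-1}}$, first on $V$ and then on $V'$, we get $(\phi z_{t^{-1}})^N\in J'_e\cap J'_\omega$ for some $N$. Suppose $va\ne0$ for a homogeneous $v\in V'_{[e]}$ and a value $a$ of $\phi$. Then $vab=v$ for some $b\in\End(V')_{t^{-1}}$, and so $v(ab)^N\ne0$, a contradiction. This proves one inclusion, and the other follows by symmetry.

Next we claim that for each $s\in\{e,\omega\}$ the set $J_s$ contains $J'_e$ or $J'_\omega$. If not, choose $\phi\in J'_e\setminus J_s$ and $\psi\in J'_\omega\setminus J_s$ in disjoint variables, and let $t=\deg\phi$. Then $\phi z_{t^{-1}}\psi\in J'_e\cap J'_\omega\subseteq J_s$. But a value of $z_{t^{-1}}$ can send any nonzero vector of $V_{st}$ to any vector of $V_s$, so this polynomial is not in $J_s$. The claim follows. It also holds with $V$ and $V'$ interchanged.

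Choose $s\in\{e,\omega\}$ with $V_s\ne0$. There are $s',s''\in\{e,\omega\}$ with
\[
J_{s''}\subseteq J'_{s'}\subseteq J_s .
\]
In particular $V_{s''}\ne0$. By \eqref{eq:shift}, the inclusion $J_{s''}\subseteq J_s$ implies $J_{s''\omega}\subseteq J_{s\omega}$. If $s''\ne s$, this is the opposite inclusion. So in all cases $J_s=J'_{s'}$. By Proposition \ref{Jtype}, $V^s$ and $(V')^{s'}$ have the same type, as required.
\end{proof}

\section{Strongly verbally prime ideals}\label{sec:svp}

Our aim is to write a given strongly verbally prime ideal as $I_e(V)$ for a model $V$. The first task is to find an identity in variables of degree $e$. The elimination in the first two steps below is in the spirit of the work of Martindale and Kharchenko on generalized identities.

\begin{prop}\label{product}
Every nonzero $G$-graded $T$-ideal $\Gamma$ contains a product
\[
w_0x_1w_1\cdots x_nw_n,
\]
where the $x_i$ are variables, the $w_i$ are nonzero polynomials in variables of degree $e$, and no two factors have a common variable.
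\end{prop}

\begin{proof}
Choose a multilinear element of $\Gamma$ in which the monomial $x_1\cdots x_n$ occurs. Let $W$ be the unital free algebra on infinitely many variables of degree $e$, different from the $x_i$. For $\sigma\in S_n$ put
\[
M_\sigma=Wx_{\sigma(1)}W\cdots x_{\sigma(n)}W\cong W^{\otimes(n+1)}.
\]
We number the tensor factors $0,\dots,n$. The sum of the spaces $M_\sigma$ is direct.

We shall use the following operators. Let $C\subset W$ be a subspace with basis $c_1,\dots,c_k$, and let $y_1,\dots,y_k$ be variables of $W$ which do not occur in the elements under consideration. Put
\[
T_C(c_0)=\sum_{\pi\in\operatorname{Sym}\{0,\dots,k\}}\sgn(\pi)\,c_{\pi(0)}y_1c_{\pi(1)}\cdots y_kc_{\pi(k)}=\sum_\nu a_\nu c_0b_\nu ,
\]
where $a_\nu,b_\nu\in W$ do not depend on $c_0$. If $c_0$ does not involve the $y$'s, then $T_C(c_0)=0$ exactly when $c_0\in C$. In particular $\sum_\nu a_\nu\otimes b_\nu\ne0$.

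\textit{Step 1: $\Gamma\cap M_{\mathrm{id}}\ne0$.} Among the elements $f=\sum f_\sigma\in\Gamma$ with $f_\sigma\in M_\sigma$ and $f_{\mathrm{id}}\ne0$, choose one with the fewest nonzero components. Suppose $f_\sigma\ne0$ for some $\sigma\ne\mathrm{id}$. Then there are consecutive entries $i=\sigma(l)$ and $j=\sigma(l+1)$ with $j\ne i+1$. Let $C$ be spanned by the words which stand between $x_i$ and $x_j$ in the monomials of $f_\sigma$, and consider
\[
f'=\sum_\nu f|_{x_i\mapsto x_ia_\nu,\ x_j\mapsto b_\nu x_j}\in\Gamma .
\]
This operation preserves each $M_\tau$, and $f'_\sigma=0$. On $M_{\mathrm{id}}$ it multiplies factor $i$ on the left by $a_\nu$ and factor $j-1\ne i$ on the right by $b_\nu$, and sums over $\nu$. Replace factor $j-1$ by its opposite algebra. The operation then becomes left multiplication by a nonzero element in a tensor product of free algebras. Such a tensor product is a domain, as one sees by comparing leading monomials. So $f'_{\mathrm{id}}\ne0$, contrary to the choice of $f$.

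\textit{Step 2: a pure tensor.} Regard $\mathcal K=\Gamma\cap M_{\mathrm{id}}$ as a subspace of $W^{\otimes(n+1)}$. It is a two-sided ideal, since $\Gamma$ is an ideal stable under $x_i\mapsto ax_ib$ for $a,b\in W$. Write a nonzero element of $\mathcal K$ as $\sum_{i=0}^kc_i\otimes r_i$, with the $c_i\in W$ linearly independent and $r_0\ne0$. Let $C$ be the span of $c_1,\dots,c_k$. Applying $T_C$ in factor $0$ gives $0\ne T_C(c_0)\otimes r_0\in\mathcal K$. Repeating this in the other factors, we get
\[
0\ne w_0(\mathbf y)\otimes\cdots\otimes w_n(\mathbf y)\in\mathcal K
\]
for a finite tuple $\mathbf y$ of variables.

\textit{Step 3: disjoint variables.} Let $\mathbf y_0,\dots,\mathbf y_n$ be disjoint copies of $\mathbf y$. For $\alpha\in F^{n+1}$, let $\theta_i(\alpha)$ be the tensor with $w_i(\sum_j\alpha_j\mathbf y_j)$ in factor $i$ and $1$ elsewhere. Since $\Gamma$ is stable under substitutions, the product of the ideals generated by $\theta_0(\alpha),\dots,\theta_n(\alpha)$ lies in $\mathcal K$.

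Let $\mathfrak P\supseteq\mathcal K$ be a prime ideal of $W^{\otimes(n+1)}$. The Zariski closed sets $\{\alpha:\theta_i(\alpha)\in\mathfrak P\}$ cover $F^{n+1}$. As $F$ is infinite, one of them is the whole space. It follows that $w_0(\mathbf y_0)\otimes\cdots\otimes w_n(\mathbf y_n)\in\mathfrak P$. This holds for every $\mathfrak P$, and the prime radical of a ring is nil. Hence $w_0(\mathbf y_0)^k\otimes\cdots\otimes w_n(\mathbf y_n)^k\in\mathcal K$ for some $k$. Multiplying each factor by a new variable removes any constant terms and completes the proof.
\end{proof}

Until the end of the proof of Proposition \ref{existence}, let $\Gamma$ be a nonzero strongly verbally prime ideal with support $G$, and put $U=F\langle X_G\rangle/\Gamma$. No variable lies in $\Gamma$, so one of the $w_i$ in Proposition \ref{product} does. Thus \textit{$U_e$ is PI}. Let $\delta$ be the degree of a nonzero multilinear identity of $U_e$, and fix an uncountable algebraically closed field $K\supseteq F$.

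In the next lemma, the use of the hook theorem to reach a finitely generated superalgebra is Kemer's idea \cite{Kemer}, and the use of an uncountable field is Amitsur's.

\begin{lem}\label{onepoly}
Let $f\notin\Gamma$ be multilinear of degree $e$. There is a model $V$ over $K$ such that $\dim_KV_s\le\delta$ for all $s$, $\Gamma^{\ml}\subseteq I_e(V)$ and $f\notin I_e(V)$.
\end{lem}

\begin{proof}
Write $f=f(x_1,\dots,x_n)$. By strong verbal primeness, for every $N$ the element
\[
f_N=\prod_{j=1}^Nf\bigl(x_1^{(j)},\dots,x_n^{(j)}\bigr)
\]
is nonzero in $U$. The group $\Sigma=(S_N)^n$ acts on $U$, its $i$th factor permuting the copies of $x_i$.

\textit{Step 1: a hook which does not depend on $N$.} Let $S\subseteq G$ consist of $e$ and the degrees of the initial segments of the monomials of $f$. Let $R$ be the algebra of $S\times S$ matrices whose $(g,h)$ entry lies in $U_{g^{-1}h}$. Number $S$ by the elements of the cyclic group of order $|S|$, and grade $R$ by the difference between the column and row numbers. The identity component is a product of copies of $U_e$, so $R$ is PI by Theorem A(1). Let $d$ be given by Theorem A(3).

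For a variable $x$ of degree $h$, put $\hat x=\sum xe_{g,gh}\in R$, the sum being over those $g\in S$ with $gh\in S$. Let $\mathcal P$ be the span of all monomials in which each of the $nN$ variables $x_i^{(j)}$ occurs once. Define $\mathcal P\to U$ by substituting $\hat x$ for each variable $x$ and taking the $(e,e)$ entry. A monomial is sent to its class in $U$ if it has degree $e$ and all its initial segments have degrees in $S$. Otherwise it is sent to zero. So this map is $\Sigma$-equivariant, kills the ungraded identities of $R$, and has $f_N$ in its image.

By the branching rule, every irreducible constituent of $F\Sigma\cdot f_N$ is therefore an outer tensor product of Specht modules whose partitions $\lambda$ satisfy $\lambda_{d+1}\le d$.

\textit{Step 2: finitely many generators.} Such a diagram is the union of its first $d$ rows and at most $d$ columns below them. By Pieri's rule and Frobenius reciprocity, its Specht module is not annihilated by a suitable product of $d$ symmetrizers and $d$ antisymmetrizers on disjoint sets. Hence for each $i$ there is a decomposition
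\[
\{1,\dots,N\}=P_{i,1}\sqcup\dots\sqcup P_{i,2d},
\]
with empty parts allowed, such that the following $\eta\in F\Sigma$ does not annihilate $F\Sigma\cdot f_N$. In the $i$th factor, $\eta$ is the product of the symmetrizers of the $P_{i,\nu}$ with $\nu\le d$ and the antisymmetrizers of the $P_{i,\nu}$ with $\nu>d$. So $\eta\tau f_N\ne0$ for some $\tau\in\Sigma$. Replacing $\eta$ by $\tau^{-1}\eta\tau$, which has the same form, we may assume $\eta f_N\ne0$.

Define $\nu(i,j)$ by $j\in P_{i,\nu(i,j)}$. Choose Grassmann monomials $\xi_{ij}$ in disjoint generators, of length $2$ if $\nu(i,j)\le d$ and of length $1$ otherwise. Put
\[
a_{i,\nu}^{N}=\sum_{j\in P_{i,\nu}}\xi_{ij}\otimes x_i^{(j)}\in E\otimes U .
\]
This element has $G$-degree $\deg x_i$. It is even for $\nu\le d$ and odd for $\nu>d$. Using \eqref{eq:sign2} and $\xi_{ij}^2=0$, we find
\begin{equation}\label{eq:nonzero}
\prod_{j=1}^Nf^*\bigl(a^N_{1,\nu(1,j)},\dots,a^N_{n,\nu(n,j)}\bigr)=\Bigl(\prod_j\prod_i\xi_{ij}\Bigr)\otimes\eta f_N\ne0 .
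\end{equation}

Let $L=\bigoplus_{t\in G_2}L_t$, where $L_t=\prod_{N\ge1}(E\otimes U)_t$. The sequences $a_{i,\nu}=(a_{i,\nu}^N)_N$ are $2dn$ homogeneous elements of $L$. By \eqref{eq:nonzero}, the finitely many elements $f^*(a_{1,\nu_1},\dots,a_{n,\nu_n})$ generate a subalgebra which is not nilpotent. It lies in $L_e\oplus L_\omega$, which is a product of copies of $E\otimes U_e$ and so is PI by Theorem A(2). By Theorem A(4), some word $b$ in these elements is not nilpotent. Replacing $b$ by its square, we may assume $\deg b=e$.

\textit{Step 3: a simple module.} Let $B$ be the $K$-subalgebra of $K\otimes L$ generated by the $a_{i,\nu}$, and let $B^1$ be $B$ with a unit adjoined. These are graded algebras of at most countable dimension over $K$. By \eqref{eq:sign2}, $B$ satisfies $w^\epsilon$ for all $w\in\Gamma^{\ml}$ and all $\epsilon$.

There is $\alpha\in K^*$ such that $b-\alpha$ has no right inverse in $B^1$. Otherwise, right inverses of these uncountably many elements would satisfy a nontrivial linear relation. Multiplying it on the left by the product of the $b-\alpha$ involved shows that $b$ is a root of a nonzero polynomial. Cancelling the right invertible linear factors of that polynomial shows that $b$ is nilpotent, which is false.

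Let $\mathfrak m$ be a maximal graded right ideal of $B^1$ containing $b-\alpha$, and put $V=B^1/\mathfrak m$. The image $v\in V_e$ of $1$ satisfies $vb=\alpha v\ne0$. So $V$ is a graded simple $B$-module, and $v$ is not annihilated by the first letter $f^*(a_{1,\nu_1},\dots,a_{n,\nu_n})$ of $b$.

Let $D$ be the graded endomorphism algebra of $V$, with $D_hV_s\subseteq V_{hs}$. By Theorem A(5) it is a graded division algebra. The division algebra $D_e$ embeds in $V$ as a vector space, so its dimension over $K$ is at most countable. As $K$ is uncountable and algebraically closed, $D_e=K$. Thus $D=K^cH$, where $H$ is the support of $D$.

Vectors of $V_s$ which are independent over $K$ are independent over $D$. Suppose $v_0,\dots,v_\delta$ are such vectors. By density there are $b_1,\dots,b_\delta\in B_e$ with $v_{i-1}b_i=v_i$ and $v_jb_i=0$ for $j\ne i-1$. Then $b_1\cdots b_\delta$ is the only ordering of these elements which does not annihilate $v_0$. This is impossible, because $B_e$ satisfies a nonzero multilinear identity of degree $\delta$. So $\dim_KV_s\le\delta$.

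Hence $V$ is a model on which $B$ acts densely. Computing $I_e(V)$ by means of $B$, we get $\Gamma^{\ml}\subseteq I_e(V)$ and $f\notin I_e(V)$.
\end{proof}

\begin{prop}\label{existence}
There is a model $V$ with $I_e(V)=\Gamma^{\ml}$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of multilinear polynomials of degree $e$ outside $\Gamma$. For $\lambda\in\Lambda$ let $V(\lambda)$ be the model given by Lemma \ref{onepoly}, and let $D(\lambda)$ be its twisted group algebra. For a multilinear $f\notin\Gamma$ of any degree put
\[
O_f=\{\lambda\in\Lambda:f\notin I_e(V(\lambda))\}.
\]

These sets have the finite intersection property. Indeed, let $f_1,\dots,f_k\notin\Gamma$ be multilinear. We may rename their variables so that they are disjoint. Let $y_i$ be a new variable of degree $(\deg f_i)^{-1}$. Then $\lambda=f_1y_1\cdots f_ky_k$ lies in $\Lambda$. All values of $(f_iy_i)^*$ preserve $V(\lambda)_{[e]}$. So $f_i\in I_e(V(\lambda))$ would imply $\lambda\in I_e(V(\lambda))$, which is false. Therefore $\lambda\in O_{f_1}\cap\dots\cap O_{f_k}$.

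Choose an ultrafilter $\mathcal U$ on $\Lambda$ which contains every $O_f$. Define graded objects $V$, $D$ and $B$ by taking ultraproducts in each degree:
\[
V_s=\prod\nolimits_{\mathcal U}V(\lambda)_s,\qquad D_s=\prod\nolimits_{\mathcal U}D(\lambda)_s,\qquad B_s=\prod\nolimits_{\mathcal U}\End(V(\lambda))_s .
\]
Then $D$ is a graded division algebra whose identity component $K'$, an ultrapower of $K$, is central. So $D$ is a twisted group algebra over $K'$. Also $\dim_{K'}V_s\le\delta$ and $V_{[e]}\ne0$, so $V$ is a model.

The action of $B$ is dense. To see this, let $v_1,\dots,v_k\in V$ be $D$-independent and homogeneous of degrees $s_1,\dots,s_k$. A dependence among their $\lambda$-coordinates expresses one of them, say the $i$th, as a combination of the others with coefficients in the components $D(\lambda)_{s_is_j^{-1}}$. If this happened for $\mathcal U$-almost all $\lambda$, one index $i$ would serve for almost all $\lambda$, and we would get a dependence over $D$. So the coordinates are independent for almost all $\lambda$. Arbitrary images in $V_{s_1t},\dots,V_{s_kt}$ can then be attained, coordinate by coordinate, by an element of $B_t$.

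We compute $I_e(V)$ by means of $B$. Clearly $\Gamma^{\ml}\subseteq I_e(V)$. Let $f\notin\Gamma$ be multilinear. We have $O_f\in\mathcal U$, and there are only finitely many pairs $(\epsilon,s)$ with $s\in\{e,\omega\}$. So one such pair satisfies $f^\epsilon\notin J_s(V(\lambda))$ for almost all $\lambda$. Then $f^\epsilon\notin J_s(V)$, and $f\notin I_e(V)$.
\end{proof}

We are now in a position to prove the classification.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose $\Gamma$ is strongly verbally prime. Let $V$ be the model of Proposition \ref{existence}, of type $(H,\pp,m)$, and let $A$ be the corresponding algebra \eqref{eq:A}. Since $z_e\notin\Gamma$, we have $V_{[e]}\ne0$. Replacing $V$ by $V^\omega$ if necessary, we assume $m(e)\ge m(\omega)$. For $g\in G$ and multilinear $f$, formula \eqref{eq:shift} and strong verbal primeness give
\[
f\in I_g(V)\iff z_gf\in\Gamma\iff f\in\Gamma .
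\]
By \eqref{eq:intersection}, $\Gamma=\Id_G(E(A))$. Moreover $I_e(V^g)=I_e(V)$, so Proposition \ref{Itype} yields
\begin{equation}\label{eq:invariance}
g^{-1}Hg=H,\qquad\pp^g=\pp,\qquad m^g\in\{m,m^\omega\}\qquad\text{for all }g\in G.
\end{equation}
This gives conditions (1) and (3).

The subgroup $\mathcal N=\{t\in G_2:m^t=m\}$ contains $H$. By \eqref{eq:invariance} it contains $g$ or $\omega g$ for each $g\in G$. If $\omega\in\mathcal N$, then $\mathcal N=G_2$ and $m$ is constant. Otherwise $\mathcal N$ projects isomorphically onto $G$, so $\mathcal N=G_\chi$ for a homomorphism $\chi$. Then $m$ is constant on each of the two cosets of $\mathcal N$, with different values $p=m(e)>q=m(\omega)$. This is condition (2).

Conversely, let $A$ have admissible type and let $V$ be the corresponding model. Put $\Gamma=\Id_G(E(A))$. Every $V_{[g]}$ is nonzero, so $\Gamma$ has support $G$. All $V_{[g]}$ have the same dimension $n$, so $E(A)_e$ embeds in a product of copies of $E\otimes M_n(K)$. It is therefore PI, and $\Gamma\ne0$. Admissibility implies \eqref{eq:invariance}. By Proposition \ref{Itype} and \eqref{eq:intersection},
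\begin{equation}\label{eq:allpaths}
I_g(V)=\Gamma^{\ml}\qquad\text{for all }g\in G .
\end{equation}

Let $f,f'\notin\Gamma$ be multilinear in disjoint variables, and let $g=\deg f$. By \eqref{eq:allpaths} there are homogeneous vectors $v\in V_{[e]}$, $v'\in V_{[g]}$ and values $a,a'$ of $f^*,(f')^*$ on $A$ such that $va\ne0$ and $v'a'\ne0$. Since $va\in V_{[g]}$ is homogeneous, some $b\in A_e\cup A_\omega$ satisfies $vab=v'$. Then $aba'\ne0$, so $fz_ef'\notin\Gamma$. By Lemma \ref{bridge}, $\Gamma$ is strongly verbally prime.

Finally, by \eqref{eq:allpaths} and Proposition \ref{Itype}, algebras of admissible types $(H,\pp,m)$ and $(H',\pp',m')$ give the same ideal if and only if $H'=H$, $\pp'=\pp$ and $m'\in\{m,m^\omega\}$. In case (2a) we have $m^\omega=m$. In case (2b) we have $m^\omega(e)<m^\omega(\omega)$, so $m^\omega$ does not satisfy (2). Thus the last condition means $m'=m$, and the correspondence is well defined and bijective.
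\end{proof}

To identify the affine case, consider the Capelli polynomial
\[
\mathrm{Cap}_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,x_{\sigma(1)}y_1\cdots x_{\sigma(n)}y_n .
\]

\begin{lem}\label{capelli}
Let $A$ have admissible type. If the type is even, then $E(A)=E_0\otimes A$. Otherwise there is $g\in G$ such that no $\mathrm{Cap}_n$, with $\deg x_i=g$ and $\deg y_i=g^{-1}$, is a graded identity of $E(A)$.
\end{lem}

\begin{proof}
The degrees which occur in $A$ are the elements $s^{-1}t$ with $m(s)m(t)\ne0$. They all lie in $G$ exactly when the type is even. In the other case there is an odd element $a=u_h\otimes e_{ij}$; let $g$ be its $G$-degree. The element $a'=u_h^{-1}\otimes e_{ji}$ has the inverse degree, and $aa'$ is a nonzero idempotent. Substitute $x_k\mapsto\xi_k\otimes a$ and $y_k\mapsto\xi'_k\otimes a'$, with distinct Grassmann generators $\xi_k,\xi_k'$. The value of $\mathrm{Cap}_n$ is $n!\,\xi_1\xi_1'\cdots\xi_n\xi_n'\otimes aa'\ne0$.
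\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The first assertion is Theorem \ref{main1} with $K=F$. Since $A$ is finite dimensional, $E(A)$ is PI and $E_0\otimes A$ satisfies a Capelli identity. Lemma \ref{capelli} gives the last assertion.
\end{proof}

\section{Graded division algebras}\label{sec:division}

As in \cite{AK}, we obtain the division algebra from a relatively free algebra. Since $G$ may be infinite, we use an Ore localization in place of a central one.

\begin{prop}\label{generic}
Let $V$ be a model of type $(H,\pp,m)$, where $H$ is normal in $G_2$ and $\pp$ is $G$-invariant. Suppose that $m$ equals a constant $r\ge1$ on a subgroup $\mathcal N\supseteq H$ and vanishes elsewhere. Then there is a $G_2$-graded division algebra $\Delta$ with support $\mathcal N$ such that $\Id_{G_2}(\Delta)=\Id_{G_2}(\End(V))$.
\end{prop}

\begin{proof}
Put $\Theta=\Id_{G_2}(\End(V))$. For $s\in\mathcal N$ the models $V^s$ and $V$ have the same type. By Proposition \ref{Jtype}, the sets $J_s(V)$ with $s\in\mathcal N$ all coincide. Each of them is therefore the set of homogeneous elements of $\Theta$.

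Let $\mathcal T$ be a transversal of $H$ in $\mathcal N$. Choose a $K$-basis of $V_\tau$ for each $\tau\in\mathcal T$, and multiply it by $u_h$ to get a basis of $V_{h\tau}$. For $t\in\mathcal N$, an element of $\End(V)_t$ is given by an arbitrary family of $K$-linear maps $V_\tau\to V_{\tau t}$, that is, by arbitrary $r\times r$ matrices $Y_\tau$, $\tau\in\mathcal T$. Its matrix on $V_{h\tau}$ is $Y_\tau$ multiplied by a value of the cocycle.

For each variable $x$ whose degree lies in $\mathcal N$ and each $\tau\in\mathcal T$, take a generic $r\times r$ matrix $Y_{x,\tau}$. Let $K'$ be the field of rational functions over $K$ in all their entries, and put $V'=K'\otimes_KV$. This is a model of the same type as $V$, so $\Id_{G_2}(\End(V'))=\Theta$. The family $(Y_{x,\tau})_\tau$ defines $\tilde x\in\End(V')_{\deg x}$. For the remaining variables put $\tilde x=0$. Let $U$ be the graded $F$-algebra generated by all the $\tilde x$. Its support is $\mathcal N$.

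We claim that every nonzero homogeneous element $\phi(\tilde x_1,\dots,\tilde x_n)$ of $U$ is invertible in $\End(V')$. We have $\phi\notin\Theta$, so $\phi\notin J_s(V)$ for every $s\in\mathcal N$. The matrix of our element on $V'_s$ specializes to the matrix on $V_s$ of any value of $\phi$, so it is nonzero. It lies in the $K$-algebra generated by the generic matrices, so it is invertible by Theorem A(7). This proves the claim.

In particular $U_e$ is a domain. It satisfies the identities of $r\times r$ matrices, so it is an Ore domain. Put
\[
\Delta_t=\{ab^{-1}:a\in U_t,\ 0\ne b\in U_e\}\subseteq\End(V')_t .
\]
By the Ore condition $\Delta_t$ is a subspace, and it contains $U_t$. Let $0\ne a\in U_t$ and $0\ne b\in U_e$, and choose $0\ne a'\in U_{t^{-1}}$. There are nonzero $w,w'\in U_e$ with $bw=aa'w'$. Hence
\[
b^{-1}a=(wa)(a'w'a)^{-1}\in\Delta_t,\qquad (ab^{-1})^{-1}=(ba')(aa')^{-1}\in\Delta_{t^{-1}} .
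\]
The first formula shows that $\Delta=\bigoplus_t\Delta_t$ is a subalgebra, and the second that it is a graded division algebra. Finally, $U\subseteq\Delta\subseteq\End(V')$, and by specialization every identity of $U$ lies in $\Theta$. So $\Id_{G_2}(\Delta)=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $\Gamma=\Id_G(E(B))$ with $B=M_{k|l}\otimes\Delta$. Let $f,f'\notin\Gamma$ be multilinear in disjoint variables, and let $a,a'$ be nonzero values of $f^*,(f')^*$ on $B$. These are matrices over $\Delta$ with homogeneous entries. Choose nonzero entries $a_{ij}$ and $a'_{i'j'}$. The $(i,j')$ entry of $ae_{ji'}a'$ is $a_{ij}a'_{i'j'}\ne0$, and $e_{ji'}$ has degree $e$ or $\omega$. Thus $fz_ef'\notin\Gamma$, and Lemma \ref{bridge} applies.

Conversely, let $\Gamma$ correspond to the admissible triple $(H,\pp,m)$. In case (2a) put $\mathcal N=G_2$, $r=m(e)$ and $(k,l)=(1,0)$. In case (2b) put $\mathcal N=G_\chi$, $r=\gcd(p,q)$ and $(k,l)=(p/r,q/r)$. Let $V$ be a model with group $H$ and prime $\pp$, whose multiplicity is $r$ on $\mathcal N$ and $0$ elsewhere. Let $\Delta$ be given by Proposition \ref{generic}.

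The algebra $M_{k|l}\otimes\End(V)$ acts faithfully and densely on $V^{\oplus k}\oplus(V^\omega)^{\oplus l}$, which is a model of type $(H,\pp,m)$. So the ideal of identities of its Grassmann envelope is $\Gamma$. Evaluating multilinear polynomials on elements $e_{ij}\otimes b$ shows that the $G_2$-graded identities of $M_{k|l}\otimes B$ depend only on those of $B$. Therefore $\Gamma=\Id_G(E(M_{k|l}\otimes\Delta))$.

Suppose that $G$ is finite. The division algebra $\Delta_e$ is PI, so it is finite dimensional over its center $Z$ by Kaplansky's theorem. Conjugation by homogeneous units defines an action of the finite group $\mathcal N$ on $Z$, with fixed field $Z(\Delta)\cap\Delta_e$. Hence $Z$, and with it $\Delta$, is finite dimensional over that field.
\end{proof}

It remains to treat polynomials with common variables.

\begin{proof}[Proof of Theorem \ref{main3}]
$(1)\Rightarrow(2)$. Clearly $\Gamma$ is strongly verbally prime. Let $V$ be a model whose type is the triple of $\Gamma$, and suppose this triple is not even. Take $g$ as in Lemma \ref{capelli}, and let $f=\mathrm{Cap}_n\notin\Gamma$ with $n>\dim_K\Hom_K(V_{[e]},V_{[g]})$. Put $\epsilon=(0,\dots,0)$. The action of a value of $f^\epsilon$ on $V_{[e]}$ is alternating in the restrictions to $V_{[e]}$ of the values of the $x_i$. So $f^\epsilon\in J_e(V)\cap J_\omega(V)$. By Lemma \ref{power}(1) and \eqref{eq:allpaths}, $\Phi_N\in\Gamma$ for some $N$. Identifying the copies of each variable gives $f^N\in\Gamma$, which contradicts (1).

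$(2)\Rightarrow(3)$. In the proof of Theorem \ref{main2} we now have $\mathcal N=G$ and $(k,l)=(1,0)$. So $\Delta$ is $G$-graded and $\Gamma=\Id_G(E_0\otimes\Delta)=\Id_G(\Delta)$.

$(3)\Rightarrow(1)$. Regard $f$ and $f'$ as polynomials in one set of variables. Choose an evaluation on $\Delta$ at which $f$ is nonzero and one at which $f'$ is nonzero. On the $F$-line through these two evaluations, each polynomial vanishes for only finitely many values of the parameter. So both are nonzero, and hence invertible, at a common evaluation. There $ff'\ne0$.
\end{proof}

\end{document}
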